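\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ric}{\mathsf R}
\newcommand{\Hh}{\mathcal H}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\title{Gravitational Waves with a Massive Dispersion Relation\\ in Ghost Free Bimetric Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact vacuum solutions of ghost free bimetric gravity in which the massive graviton oscillates according to a massive dispersion relation. They exist for any potential with a Minkowski vacuum and a positive squared graviton mass. We classify the small plane waves with a timelike wave vector. Those carrying the massive field are future complete and decay as $1/t$ with a universal amplitude, and every polarization occurs. We also obtain future global standing waves of every wavelength, whose amplitude is unrestricted when the theory is symmetric in the two metrics. No small plane wave is periodic, but for every sufficiently small positive cosmological constant there are periodic, geodesically complete waves on a three-sphere. In the massive gravity limit we find a circularly polarized wave in closed form, together with its nonlinear dispersion relation.
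\end{abstract}

\section{Introduction}

The linear theory of a massive graviton is due to Fierz and Pauli \cite{fp}. Its generic nonlinear extensions contain a ghost \cite{bd}, which is avoided by the potential of de Rham, Gabadadze and Tolley \cite{drgt}. Hassan and Rosen showed that the second metric in this potential can be made dynamical \cite{hr}. Around a vacuum with proportional metrics, the resulting theory describes a massless graviton and a graviton of mass $\mu$ \cite{hsv}. The elementary solution for the latter is a plane wave with five polarizations and $\omega^2=\mu^2+q^2$, where $q$ is the wave number. It is natural to ask for its nonlinear counterpart.

Exact waves in bigravity were first studied by Mohseni \cite{moh}, who gave two families. The first is a pp-wave paired with a flat metric, and its conditions on the couplings imply $\mu=0$. The second is $g=K_0(\beta t-z)^{-2}\eta$ with $\beta<1$ and $f\propto g$. A boost brings this to the Poincar\'e form of anti-de Sitter space, and the massive field vanishes because the metrics are proportional. Pp-waves and AdS waves with massive profiles were obtained in Ref.~\cite{abhmv}, following Ref.~\cite{moh2} for massive gravity, and were extended to multigravity in Ref.~\cite{fl}. All of these are Kerr-Schild solutions that propagate along a null direction, and the mass governs only their transverse profile. Fernandez-Sarmiento and Rosen \cite{fr} recently showed that Kerr-Schild solutions on a flat background must be of Kundt type. They also pointed out that the known pp-waves do not obey a massive dispersion relation.

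Timelike wave vectors have been treated exactly in massive gravity with a fixed flat metric. Mourad and Steer \cite{ms1,ms2} reduced the translation invariant equations to ordinary differential equations for two particular potentials and solved special cases. When both metrics are dynamical, the wave also curves its own background. Maeda and Volkov \cite{mv} found, numerically and perturbatively, that the anisotropy of diagonal Bianchi universes oscillates and gravitates like dust. This effect underlies models of spin-2 dark matter \cite{am,mru,mafm} and the approximate geons of Ref.~\cite{geon}. Its analogue for a scalar field was proved by Rendall \cite{ren}.

In this work we construct massive waves that solve the full bimetric equations. After fixing the notation, we solve the constraints near the vacuum in Section 3. In Section 4 we classify the small plane waves with timelike wave vector, including the nondiagonal ones. This proves the dust-like behaviour just mentioned and shows that every polarization is realized. Section 5 gives waves of any wavelength, and of any amplitude for symmetric couplings. Section 6 gives nonsingular waves that are exactly periodic for all time. Section 7 gives a closed form wave in the massive gravity limit. To our knowledge, the solutions of Sections 5 and 6 have not appeared before. For general couplings our statements concern sufficiently small, finite amplitudes. They are existence theorems with controlled errors, and the solutions are in general not elementary functions.

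\section{Ghost free bigravity and its vacua}

We use the signature $(-+++)$ and the action
\begin{equation}
\int d^4x\Big[\frac{M_p^2}{2}\sqrt{-g}\,R+\frac{\mathcal M_p^2}{2}\sqrt{-f}\,\mathcal R-m^2M_p^2\sqrt{-g}\sum_{j=0}^4\beta_je_j(X)\Big],
\end{equation}
where $X=\sqrt{g^{-1}f}$ and the $e_j$ are the elementary symmetric polynomials. Suppose that there is a vacuum $f=c^2g$ with $c>0$. We absorb $c^2$ in $f$ and define
\[
w_g=\frac{M_p^2}{M_p^2+c^2\mathcal M_p^2},\qquad w_f=1-w_g,\qquad w=w_gw_f,\qquad b_j=m^2w_gc^j\beta_j .
\]
With $U=\sum_j b_je_j(X)$, the equations for the mixed Einstein tensors are
\begin{equation}\label{field}
w_g\,G(g)=-U+X\frac{\partial U}{\partial X},\qquad w_f\det X\;G(f)=-X\frac{\partial U}{\partial X}.
\end{equation}
The cosmological constant $\Lambda$ and the Fierz-Pauli mass $\mu$ of the vacuum $f=g$ are given by
\begin{gather}
w_g\Lambda=b_0+3b_1+3b_2+b_3,\qquad w_f\Lambda=b_1+3b_2+3b_3+b_4,\nonumber\\
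\kappa\equiv b_1+2b_2+b_3=w\mu^2 .
\end{gather}
We fix $w_g\in(0,1)$ and $b_1,b_2,b_3$, subject only to $\mu^2>0$. The value of $\Lambda$ then determines $b_0$ and $b_4$.

For a $3\times3$ matrix $A$ we write $\langle A\rangle$ for its tracefree part and $|A|^2=\tr(AA^\dagger)$. A traceless diagonal matrix is expanded as $A_+d_++A_-d_-$, where
\[
d_+=\diag(-1,-1,2)/\sqrt6,\qquad d_-=\diag(1,-1,0)/\sqrt2 .
\]

\section{The reduced equations}

We consider the metrics
\begin{equation}\label{ansatz}
g=-dt^2+E^TE,\qquad f=-N^2dt^2+E^TS^2E .
\end{equation}
Here $E$ is a column of three spatial one-forms, $S(t)$ is a positive symmetric matrix and $N(t)>0$. Thus $X=\diag(N,S)$. Let $\Ric$ and $\tilde\Ric$ be the spatial Ricci tensors in the coframes $E$ and $SE$. We use three families, labelled by their Bianchi types.

\begin{description}
\item[I.] $E$ is an invertible matrix depending on $t$, applied to $(dx,dy,dz)^T$. Then $\Ric=\tilde\Ric=0$.

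\item[VII$_0$.] $S$ is diagonal and $E^i=a_i(t)\theta^i$, with $\theta^1+i\theta^2=e^{-iqz/2}(dx+i\,dy)$ and $\theta^3=dz$. Put $Q=q/a_3$ and $\delta=\ln(a_1/a_2)$. In variables of the kind used in Ref.~\cite{wh},
\begin{equation}\label{r7}
\Ric=\tfrac12\diag(uv,-uv,-u^2),\qquad u=Q\sinh\delta,\quad v=Q\cosh\delta .
\end{equation}

\item[IX.] $S$ is diagonal and $E^i=a_i(t)\theta^i$, with $\theta^i$ the left invariant coframe of the unit three-sphere. Put $a_i=K^{-1/2}e^{B_i}$ with $\tr B=0$. Then $\Ric=K\mathsf r(B)$, where $\mathsf r_1=2[e^{4B_1}-(e^{2B_2}-e^{2B_3})^2]$ and cyclically. Hence
\begin{equation}\label{r9}
\mathsf r(B)=2+8B+O(|B|^2).
\end{equation}
\end{description}
In the last two families $\tilde\Ric$ follows from $a_i\to S_ia_i$. In all three, the $0i$ components of Eq.~(\ref{field}) hold identically.

A time dependent rotation of $E$ gives $\dot E=kE$ with $k$ symmetric. We write $(SE)^{\cdot}=(N\tilde k+\Omega)SE$, with $\tilde k$ symmetric and $\Omega$ antisymmetric. Since $\dot S$ is symmetric, this is equivalent to
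\begin{equation}\label{Sdot}
\dot S=\tfrac12\{N\tilde k-k,S\}+\tfrac12[\Omega,S],\qquad \Omega S+S\Omega=[S,N\tilde k+k].
\end{equation}
The second equation determines $\Omega$. We split $k=H+\sigma$ and $\tilde k=\tilde H+\tilde\sigma$ into scalar and tracefree parts.

Define
\begin{gather}
V=\kappa\,e_1(S-1)+(b_2+b_3)\,e_2(S-1)+b_3\,e_3(S-1),\nonumber\\
W=\partial V/\partial S,\qquad \Pi=W(S-N),
\end{gather}
and let $\tilde V$ be $V$ with $S\to S^{-1}$ and $b_1\leftrightarrow b_3$. In terms of the eigenvalues $\lambda_i$ of $S$ we have $W_1=b_1+b_2(\lambda_2+\lambda_3)+b_3\lambda_2\lambda_3$ and cyclically. Also $S\,\partial\tilde V/\partial S=-W/\det S$.

The right-hand sides of Eq.~(\ref{field}) give the two metrics the energy densities $\Lambda+V/w_g$ and $\Lambda+\tilde V/w_f$. The sums of density and stress are $\Pi/w_g$ and $-\Pi/(w_fN\det S)$; their opposite signs were noticed in Ref.~\cite{bmv}. The $3+1$ form of Eq.~(\ref{field}) therefore consists of the evolution equations
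\begin{equation}\label{evol}
\begin{aligned}
\dot H&=-\tfrac12|\sigma|^2+\tfrac16\tr\Ric-\frac{\tr\Pi}{6w_g},\\
\dot\sigma&=-3H\sigma-\langle\Ric\rangle+\frac{\langle\Pi\rangle}{w_g},\\
\dot{\tilde H}&=N\Big(-\tfrac12|\tilde\sigma|^2+\tfrac16\tr\tilde\Ric\Big)+\frac{\tr\Pi}{6w_f\det S},\\
\dot{\tilde\sigma}+[\tilde\sigma,\Omega]&=-N\big(3\tilde H\tilde\sigma+\langle\tilde\Ric\rangle\big)-\frac{\langle\Pi\rangle}{w_f\det S},
\end{aligned}
\end{equation}
and the constraints $C=\tilde C=\Lambda$, where
\begin{equation}
\begin{aligned}
C&=3H^2-\tfrac12|\sigma|^2+\tfrac12\tr\Ric-V/w_g,\\
\tilde C&=3\tilde H^2-\tfrac12|\tilde\sigma|^2+\tfrac12\tr\tilde\Ric-\tilde V/w_f .
\end{aligned}
\end{equation}
Each family satisfies $(\tr\Ric)^{\cdot}=-2\tr(\Ric k)$, and similarly for $f$. Equation (\ref{Sdot}) gives $\dot V=\tr[SW(N\tilde k-k)]$ and $\dot{\tilde V}=-\tr[W(N\tilde k-k)]/\det S$. Together with Eq.~(\ref{evol}), these yield
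\begin{equation}\label{prop}
\dot C=-\frac{N\mathcal D}{w_g},\qquad \dot{\tilde C}=\frac{\mathcal D}{w_f\det S},\qquad \mathcal D\equiv\tr[W(S\tilde k-k)].
\end{equation}
So a solution must have $\mathcal D=0$. Note that $\Lambda$ does not enter Eq.~(\ref{evol}). It appears only as the common value of two first integrals.

We now solve the constraints near the vacuum. Put $s=\log S$. We count $s,k,\tilde k,u$ as first order and $K$ as second order, and we treat $v$ and $B$ as parameters in a fixed compact set. Let
\[
r^2=|s|^2+|k|^2+|\tilde k|^2+u^2+|K|,
\]
omitting the variables absent from a given family. The symbol $O_j$ denotes an analytic function whose Taylor series starts at order $j$ or higher. In all three families the spatial Ricci tensors are $O_1$ and their traces are $O_2$. The derivative $\dot{\mathcal D}$, computed from Eqs.~(\ref{Sdot}) and (\ref{evol}), is affine in $N$. We find
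\begin{equation}
\begin{gathered}
C-\tilde C=-\mu^2\tr s+O_2,\qquad \mathcal D=3\kappa(\tilde H-H)+O_2,\\
\dot{\mathcal D}=\tfrac12\kappa\mu^2\tr s+O_2+(1-N)\big(\tfrac32\kappa\mu^2+O_1\big).
\end{gathered}
\end{equation}
Since $\mu\ne0$, the equation $\dot{\mathcal D}=0$ fixes $N$ as an analytic function of the other variables. With this lapse, the set $\mathcal D=0$, $C=\tilde C$ is invariant by Eq.~(\ref{prop}). The implicit function theorem shows that on this set $\tr s$, $\tilde H-H$ and $N-1$ are analytic $O_2$ functions of the curvature variables and of
\begin{equation}
\chi=\langle s\rangle,\qquad p=\tilde\sigma-\sigma,\qquad h=w_gH+w_f\tilde H,\qquad \Sigma=w_g\sigma+w_f\tilde\sigma .
\end{equation}
The matrix $\chi$ is the massive field.

On the same set we have
\begin{gather*}
\Omega=O_2,\qquad \det S=1+O_2,\qquad \dot s=N\tilde k-k+O_3,\\
\langle\Pi\rangle=\kappa\chi+\tfrac12(b_1-b_3)\langle\chi^2\rangle+O_3,\qquad V+\tilde V=\tfrac12\kappa|\chi|^2+O_3 .
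\end{gather*}
We also use $w_g|\sigma|^2+w_f|\tilde\sigma|^2=|\Sigma|^2+w|p|^2$. Put $\bar\Ric=w_g\Ric+w_f\tilde\Ric$ and $\nu=(b_3-b_1)/2w$. Taking differences and weighted sums in Eq.~(\ref{evol}), we arrive at the analytic system
\begin{align}
\dot\chi&=p+O_3,\label{e1}\\
\dot p&=-\mu^2\chi-3hp+\nu\langle\chi^2\rangle-\langle\tilde\Ric-\Ric\rangle+O_3,\label{e2}\\
\dot\Sigma&=-3h\Sigma-\langle\bar\Ric\rangle+O_3,\label{e3}\\
\dot h&=-\tfrac12|\Sigma|^2-\tfrac12w|p|^2+\tfrac16\tr\bar\Ric+O_3,\label{e4}
\end{align}
with the first integral
\begin{equation}\label{e5}
\Lambda=3h^2-\tfrac12|\Sigma|^2-\tfrac12w\big(|p|^2+\mu^2|\chi|^2\big)+\tfrac12\tr\bar\Ric+O_3 .
\end{equation}
The curvature variables evolve through $\dot a_i=k_ia_i$. No term has been discarded: each orbit of this system is an exact solution of Eq.~(\ref{field}), with $\Lambda$ given by Eq.~(\ref{e5}).

When $\chi=p=0$, the unique solution of the constraints is $S=1$, $\tilde k=k$, $N=1$, and this persists in time. The remainders in Eqs.~(\ref{e1}) and (\ref{e2}) therefore vanish there, and they are $O(r^2|\psi|)$. Here and below we use
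\begin{equation}
\psi=\sqrt{w/2}\,(\mu\chi+ip),\qquad \Hh=h+\tfrac14w\tr(\chi p).
\end{equation}

\section{Massive plane waves}

In this section we study pairs of metrics near the vacuum that depend on a single timelike phase. We take the phase to be the proper time of $g$ and remove the shift of $g$ by a coordinate change. Then $G^0{}_i(g)=0$ identically. The $0i$ component of the interaction term is odd in the shift of $f$, and its derivative at the vacuum is a nonzero multiple of $\kappa$. By the implicit function theorem this shift vanishes too. Thus family I contains all such solutions.

In this family the remainder in Eq.~(\ref{e4}) vanishes for $\psi=\Sigma=0$. By rotational invariance it has no term linear in these traceless matrices. Equations (\ref{e1}), (\ref{e2}) and (\ref{e4}) then give
\begin{equation}\label{lyap}
\dot\Hh=-\tfrac12|\Sigma|^2-\tfrac12|\psi|^2+O\big(r(|\psi|^2+|\Sigma|^2)\big).
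\end{equation}
Hence $\Hh$ is strictly decreasing for small $r$, unless $\psi=\Sigma=0$. Whatever the value of $\Lambda$, a small plane wave cannot be periodic.

We now set $\Lambda=0$. Equations (\ref{e1}) and (\ref{e2}) read
\[
\dot\psi=-i\mu\psi-\tfrac32h(\psi-\bar\psi)+i\nu'\langle(\psi+\bar\psi)^2\rangle+O(r^2|\psi|),
\]
with a real constant $\nu'$. Each of the terms $M=h\bar\psi$, $\langle\psi^2\rangle$, $\langle\{\psi,\bar\psi\}\rangle$, $\langle\bar\psi^2\rangle$ obeys $\dot M=-i\omega_MM+O(r^2|\psi|)$, with $\omega_M=-\mu,2\mu,0,-2\mu$ respectively. None of these frequencies equals $\mu$. A term $aM$ in $\dot\psi$ is therefore removed by adding $iaM/(\mu-\omega_M)$ to $\psi$. This defines $\Psi=\psi+O(r|\psi|)$, for which
\begin{equation}\label{nf}
\dot\Psi=-\big(i\mu+\tfrac32\Hh\big)\Psi+O(r^2|\Psi|),\qquad 3\Hh^2=\tfrac12|\Sigma|^2+|\Psi|^2+O(r^3).
\end{equation}

The second relation shows that $r$ is comparable to $|\Hh|$. Excluding the vacuum, and reversing time if necessary, we have $\Hh>0$. With $\xi=|\Sigma|/\Hh$, Eq.~(\ref{lyap}) becomes
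\begin{equation}\label{Hdot}
(1/\Hh)^{\cdot}=\tfrac32+\tfrac14\xi^2+O(\Hh),\qquad 0\le\xi^2\le6+O(\Hh).
\end{equation}
For small data the right-hand side lies between $1$ and $4$. So the solution exists for all $t\ge0$, and $\Hh$ is comparable to $(t+1/\Hh(0))^{-1}$.

If $\psi=0$ at one time, then $f=g$ is a Kasner metric. Otherwise $\psi$ never vanishes, and $A=e^{i\mu t}\Psi/\Hh$ satisfies
\begin{equation}\label{Adot}
\dot A=\tfrac14\xi^2\Hh A+O(\Hh^2|A|),\qquad |A|^2=3-\tfrac12\xi^2+O(\Hh).
\end{equation}
Eliminating $\xi$, we find for $Y=3/|A|^2-1$ that
\[
\dot Y=-3\Hh Y+O\big(\Hh^2(1+|Y|)\big).
\]
Since $\Hh\to0$ and $\int^\infty\Hh\,dt=\infty$, it follows that $Y\to0$. Thus $\xi\to0$, and $t\Hh\to2/3$ by Eq.~(\ref{Hdot}). At late times we then have $d|Y|/dt\le-3|Y|/(2t)+O(t^{-2})$, so $Y=O(1/t)$. Returning to Eqs.~(\ref{Adot}) and (\ref{Hdot}), we obtain
\begin{equation}\label{asy}
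|A|^2=3+O(t^{-1}),\qquad \Sigma=O(t^{-3/2}),\qquad \Hh=\frac2{3t}+O(t^{-2}\ln t).
\end{equation}

The first term of $\dot A$ is a real multiple of $A$, so $(A/|A|)^{\cdot}=O(\Hh^2)$. Therefore $A/|A|$ converges to a complex symmetric traceless matrix $\Theta$ with $|\Theta|=1$, and
\begin{equation}\label{pol}
A/|A|=\Theta+O(\Hh)
\end{equation}
uniformly over the small solutions. We call $\Theta$ the polarization.

The polarizations form a sphere $S^9$. For $\Theta_0\in S^9$, take the data $\Sigma=0$ and $\psi=\varepsilon\Theta_0$ at $t=0$. Writing $h=\varepsilon\hat h$, Eq.~(\ref{e5}) becomes $3\hat h^2=1+O(\varepsilon)$, which has a positive solution analytic in $\varepsilon$ and $\Theta_0$. By Eq.~(\ref{pol}), the map $\Theta_0\mapsto\Theta$ is a uniform limit of continuous maps and lies within $O(\varepsilon)$ of the identity. It has degree one and is therefore onto.

Finally, $k=h+\Sigma-w_fp+O_2=2/(3t)-w_f\dot\chi+O(t^{-3/2})$. The coframe $\bar E=t^{-2/3}e^{w_f\chi}E$ thus obeys $\dot{\bar E}=O(t^{-3/2})\bar E$. It converges to a constant coframe, which we take to be $(dx,dy,dz)$. The covariant spatial momenta of a geodesic are conserved, so the derivative of $t$ with respect to its affine parameter is bounded to the future. This holds for both metrics. We have proved the following.

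\begin{result}
Let $\Lambda=0$ and $\mu^2>0$. Consider a solution that depends on one timelike phase and is sufficiently close to the vacuum at one time. Either $f=g$ is a flat or Kasner metric, or, for a suitable direction of time,
\begin{equation}
\begin{gathered}
\chi=\sqrt{\frac{8}{3w}}\;\frac{\operatorname{Re}(\Theta e^{-i\mu t})}{\mu t}+O(t^{-2}\ln t),\qquad X=1+\diag(0,\chi)+O(t^{-2}),\\
g=-dt^2+t^{4/3}\big(\delta_{ij}+O(t^{-1/2})\big)dx^idx^j
\end{gathered}
\end{equation}
as $t\to\infty$. In the second case both metrics are future causally geodesically complete. Every complex symmetric traceless $\Theta$ of unit norm occurs.
\end{result}

The wave is visible to test particles of $g$, whose relative acceleration is given by $\dot k+k^2=w_f\mu^2\chi+O(t^{-2})$. Moreover, the family with data $\psi=\varepsilon\Theta_0$ is analytic in $\varepsilon$, and at first order $\psi=\varepsilon\Theta_0e^{-i\mu t}$. This is the general Fierz-Pauli plane wave in its rest frame. After a Lorentz transformation we conclude that every massive plane wave, of any momentum and polarization, is the first order massive field of a family of exact solutions.

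\section{Massive waves of arbitrary wavelength}

The waves above are at rest in the background that they generate. We now construct waves with a nonzero wave number in that frame. We take $\Lambda=0$ and family VII$_0$, with any $q>0$. Since
\[
(\theta^1)^2-(\theta^2)^2=\cos qz\,(dx^2-dy^2)+2\sin qz\,dx\,dy,
\]
the component $\chi_-$ is the amplitude of a transverse traceless standing wave, of physical wave number $Q$. We start from
\begin{equation}\label{data7}
\chi=\varepsilon d_-,\qquad p=\Sigma=0,\qquad a_3=1,\qquad \delta=-\sqrt2\,w_f\varepsilon .
\end{equation}
The value of $\delta$ removes the massless wave at first order. We fix $h>0$ from Eq.~(\ref{e5}) as before.

Assume for the moment that $v\le2q$. Let $\tilde u$ be the value of $u$ for the metric $f$. From Eq.~(\ref{r7}),
\begin{equation}\label{diffR}
\tilde u-u=\sqrt2\,v\chi_-+O_2,\qquad \tilde\Ric-\Ric=v^2\chi_-d_-+O(r|\psi|).
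\end{equation}
The gradient energy $\Gamma=-\frac12\tr\bar\Ric=\frac14(w_gu^2+w_f\tilde u^2)$ is nonnegative. It also satisfies $\Gamma\ge\frac14w(\tilde u-u)^2=\frac12wv^2\chi_-^2+O_3$. Equations (\ref{e1})--(\ref{e5}) give
\begin{align*}
3\Hh^2&=\tfrac12|\Sigma|^2+|\psi|^2+\Gamma+O_3,\\
-\dot\Hh&=\tfrac12|\Sigma|^2+\tfrac12|\psi|^2+\tfrac14wv^2\chi_-^2+\tfrac13\Gamma+O_3 .
\end{align*}
So $r$ is again comparable to $\Hh$, and
\begin{equation}\label{two}
\Hh^2+O(\Hh^3)\le-\dot\Hh\le3\Hh^2+O(\Hh^3).
\end{equation}
In particular $\Hh$ is comparable to $(t+1/\varepsilon)^{-1}$, and $\int_0^t\Hh^2dt=O(\varepsilon)$.

It remains to justify the bound on $v$. Since $-\langle\bar\Ric\rangle_{33}=\frac43\Gamma\ge0$, Eq.~(\ref{e3}) shows that the bounded quantity $\zeta=\Sigma_3/\Hh$ obeys
\[
\dot\zeta\ge-\zeta\,(3\Hh+\dot\Hh/\Hh)-O(\Hh^2).
\]
By Eq.~(\ref{two}), $\dot\zeta\ge-O(\Hh^2)$ wherever $\zeta\le0$. As $\zeta(0)=0$, we get $\zeta\ge-O(\varepsilon)$. For small $\varepsilon$ it follows that
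\[
-\dot Q/Q=k_3=\Hh(1+\zeta)-w_f\dot\chi_3+O_2\ge\tfrac12\Hh-w_f\dot\chi_3 .
\]
Integration gives $Q\le q\,e^{O(\varepsilon)}\exp(-\frac12\int_0^t\Hh\,dt)$. Thus $v=(Q^2+u^2)^{1/2}$ stays below $3q/2$, and the assumption $v\le2q$ can never fail. The solution stays in a compact subset of the domain of the reduced system and exists for all $t\ge0$. Inserting Eq.~(\ref{diffR}) in Eq.~(\ref{e2}), we reach the following conclusion.

\begin{result}
Let $\Lambda=0$ and $\mu^2>0$. For every $q>0$ and all sufficiently small $\varepsilon>0$, the data (\ref{data7}) define an exact solution for all $t\ge0$. Its massive field never vanishes together with its time derivative, and
\begin{equation}
\ddot\chi_-+\big(\mu^2+Q(t)^2\big)\chi_-=O\Big(\frac{|\chi|+|\dot\chi|}{t+1/\varepsilon}\Big)
\end{equation}
uniformly in $t\ge0$. On bounded time intervals, $\chi=\varepsilon d_-\cos\omega t+O(\varepsilon^2)$ with $\omega^2=\mu^2+q^2$.
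\end{result}

The restriction on the amplitude can be removed when the theory is symmetric in the two metrics, that is, when $w_g=w_f=\frac12$ and $b_1=b_3$. We take each metric to be the mirror image of the other,
\begin{equation}\label{mirror}
g,\ f=-dt^2+a^2\big[e^{\mp\varphi}(\theta^1)^2+e^{\pm\varphi}(\theta^2)^2\big]+a_3^2\,dz^2,
\end{equation}
with the upper signs for $g$. Then $N=1$ and $S=\diag(e^\varphi,e^{-\varphi},1)$. Using $b_1+b_2=\kappa/2$ and $\kappa=\mu^2/4$, we find
\[
V=\tilde V=\kappa(\cosh\varphi-1),\qquad \Pi=\kappa\sinh\varphi\,\diag(1,-1,0).
\]
The equations for $f$ are those for $g$ with the axes 1 and 2 exchanged. They reduce exactly to
\begin{equation}\label{sg}
\begin{gathered}
\ddot\varphi+3H\dot\varphi+\mu^2\sinh\varphi+\tfrac12Q^2\sinh2\varphi=0,\\
\dot\sigma_3=-3H\sigma_3+\tfrac13Q^2\sinh^2\varphi,\qquad \dot Q=-(H+\sigma_3)Q,\\
\dot H=-\tfrac14\dot\varphi^2-\tfrac34\sigma_3^2-\tfrac1{12}Q^2\sinh^2\varphi,
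\end{gathered}
\end{equation}
and the conserved constraint
\[
3H^2=\tfrac14\dot\varphi^2+\tfrac34\sigma_3^2+\tfrac14Q^2\sinh^2\varphi+\tfrac12\mu^2(\cosh\varphi-1).
\]
These imply $-3H^2\le\dot H\le0$, so an initially positive $H$ stays positive and bounded. The constraint then bounds $\varphi$, $\dot\varphi$ and $\sigma_3$, while $Q$ obeys a linear equation with bounded coefficient. No variable can blow up in finite time.

\begin{result}
For symmetric couplings and $\Lambda=0$, arbitrary initial values of $\varphi$, $\dot\varphi$, $\sigma_3$ and $Q\ge0$, with $H>0$ fixed by the constraint, give an exact solution (\ref{mirror}) for all $t\ge0$. Both the amplitude and the wavelength are unrestricted.
\end{result}

\section{Periodic massive waves}

We return to general couplings. In flat space the energy of the wave forces it to decay, by Eq.~(\ref{lyap}). We show that positive spatial curvature and a positive $\Lambda$ can balance this energy exactly, as they balance dust in the Einstein static universe. We use family IX, for which
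\[
\tilde\Ric-\Ric=O_3,\qquad \bar\Ric=K\mathsf r(B)+O_3,\qquad \dot K=-2HK,\qquad \dot B=\Sigma-w_fp .
\]
The system is reversible under the map $\mathcal T$ that changes the signs of $p$, $h$ and $\Sigma$. It is also invariant under the exchange $J$ of the axes 1 and 2, which sends $d_\pm$ to $\pm d_\pm$. Following the standard method for reversible flows \cite{dev}, we look for orbits that meet the fixed set of a reversing symmetry twice.

At $t=0$ we take the $\mathcal T$-invariant data
\[
p=\Sigma=0,\qquad h=0,\qquad \chi=\varepsilon\chi_0,\qquad K=\varepsilon^2\hat K,\qquad B=B_0 .
\]
For $\varepsilon=0$ this is an equilibrium. On a bounded time interval the solution is therefore analytic in $t,\varepsilon,\chi_0,\hat K,B_0$. Equations (\ref{e1})--(\ref{e4}) give
\begin{equation}\label{shoot}
\begin{aligned}
\chi/\varepsilon&=\chi_0\cos\mu t+O(\varepsilon),\qquad p/\varepsilon=-\mu\chi_0\sin\mu t+O(\varepsilon),\\
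B&=B_0+O(\varepsilon),\qquad \Sigma/\varepsilon^2=-\hat Kt\,\langle\mathsf r(B_0)\rangle+O(\varepsilon),\\
h/\varepsilon^2&=\tfrac16\hat Kt\,\tr\mathsf r(B_0)-\tfrac12w\mu^2|\chi_0|^2\int_0^t\sin^2\mu t'\,dt'+O(\varepsilon).
\end{aligned}
\end{equation}
All the left-hand sides extend analytically to $\varepsilon=0$.

\emph{The scalar polarization.} Take $\chi_0=d_+$ and $B_0=B_{0+}d_+$, so that the orbit is $J$-invariant. At a time $T$ we impose
\[
\big(p_+/\varepsilon,\ \Sigma_+/\varepsilon^2,\ h/\varepsilon^2\big)=0
\]
as equations for $(T,B_{0+},\hat K)$. For $\varepsilon=0$ they are solved by $T=\pi/\mu$, $B_{0+}=0$ and $\hat K=w\mu^2/4$. By Eqs.~(\ref{r9}) and (\ref{shoot}), the Jacobian there is triangular, with diagonal entries $\mu^2$, $-8\hat KT$ and $T$. The implicit function theorem gives a solution analytic in $\varepsilon$. The orbit is fixed by $\mathcal T$ at $t=0$ and at $t=T$, so it has period $2T$.

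\emph{The tensor polarization.} Take $\chi_0=d_-+\gamma d_+$ and a general diagonal $B_0$. We require the state at time $T$ to be fixed by $J\mathcal T$, that is,
\[
\big(\chi_-/\varepsilon,\ p_+/\varepsilon,\ B_-,\ \Sigma_+/\varepsilon^2,\ h/\varepsilon^2\big)=0 .
\]
The unknowns are $(T,\gamma,B_{0-},B_{0+},\hat K)$. For $\varepsilon=0$ a solution is $T=\pi/(2\mu)$, $\gamma=0$, $B_0=0$ and $\hat K=w\mu^2/4$. The Jacobian is again triangular, with diagonal entries $-\mu$, $-\mu$, $1$, $-8\hat KT$ and $T$. So this solution also continues analytically in $\varepsilon$. The two reflections show that a time shift by $2T$ acts on the orbit as $J$. Hence the period is $4T$.

In both cases the scale factors are functions of $K$ and $B$, so the metrics themselves are periodic. The frequency has no correction of order $\varepsilon$. For the scalar wave, the $\varepsilon^2$ term of $\chi$ is driven by $\nu\langle d_+^2\rangle\cos^2\mu t$. It is a combination of $1$, $\cos\mu t$ and $\cos2\mu t$, whose derivative vanishes at $t=\pi/\mu$. For the tensor wave, $\gamma=O(\varepsilon)$ and $\langle d_-^2\rangle$ has no $d_-$ component, so $\chi_-=\varepsilon\cos\mu t+O(\varepsilon^3)$.

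Evaluating Eq.~(\ref{e5}) at $t=0$, we obtain
\[
\Lambda=3K-\tfrac12w\mu^2\varepsilon^2+O(\varepsilon^3)=\tfrac14w\mu^2\varepsilon^2+O(\varepsilon^3).
\]
Every sufficiently small positive $\Lambda$ is therefore attained.

To prove completeness, let $P_i$ be the components of the momentum of a geodesic in the coframe $\theta^i$. The sum $\sum_iP_i^2$ equals the sum of the squares of the three conserved Killing momenta, so it is constant. The scale factors and $N$ are bounded above and away from zero. Hence every component of the velocity is bounded, and the geodesic extends to all values of its affine parameter. This applies to both metrics and to every causal type.

\begin{result}
For any $w_g,b_1,b_2,b_3$ with $\mu^2>0$ there is a $\Lambda_0>0$ with the following property. For every $\Lambda\in(0,\Lambda_0)$ the theory has two analytic vacuum solutions on $\mathbb R\times S^3$ that are exactly periodic in time, with both metrics geodesically complete. They satisfy, uniformly for $t\in\mathbb R$,
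\begin{equation}
\begin{gathered}
\chi=\varepsilon\,d_\pm\cos\omega t+O(\varepsilon^2),\qquad \varepsilon=\frac2\mu\sqrt{\frac\Lambda w}+O(\Lambda),\qquad \omega=\mu+O(\Lambda),\\
K=\Lambda\,(1+O(\varepsilon)),\qquad B=O(\varepsilon),
\end{gathered}
\end{equation}
where $2\pi/\omega$ is the period.
\end{result}

The oscillation is not a coordinate effect, because the scalar $\tr(\log X)^2$ oscillates.

\section{The massive gravity limit}

When $w_g\to0$ with $\mu$, $\eta_1=(b_2+b_3)/\kappa$ and $\eta_2=b_3/\kappa$ fixed, the wave no longer acts on $f$. For $\Lambda=0$ we may take $f$ flat, and only the equations for $g$ remain, with $\kappa/w_g\to\mu^2$. Periodic plane waves are then possible. We use the ansatz
\begin{equation}\label{circ}
\begin{gathered}
f=-dT^2+dx^2+dy^2+dz^2,\qquad g=-\frac{dT^2}{N^2}+\frac{(\theta^1)^2}{\lambda_1^2}+\frac{(\theta^2)^2}{\lambda_2^2}+\frac{dz^2}{\lambda_3^2},\\
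\theta^1+i\theta^2=e^{-i\omega T/2}(dx+i\,dy),\qquad \lambda_{1,2}=l(1\pm\tau),
\end{gathered}
\end{equation}
where $N,l,\lambda_3,\omega$ are positive constants and $0<\tau<1$ is the amplitude.

Here $X=\diag(N,\lambda_1,\lambda_2,\lambda_3)$ and $H=0$. In the rotating coframe $\theta^i/\lambda_i$, the only independent components of the shear and of the frame rotation $\Omega$ are
\[
\sigma_{12}=-\frac{N\omega\tau}{1-\tau^2},\qquad \Omega_{12}=\frac{N\omega}2\,\frac{1+\tau^2}{1-\tau^2}.
\]
In Eq.~(\ref{evol}), $\dot\sigma$ is replaced by $[\sigma,\Omega]=-2\sigma_{12}\Omega_{12}\diag(1,-1,0)$. With $D=N^2\omega^2/[\mu^2(1-\tau^2)^2]$, the field equations become algebraic:
\begin{equation}\label{alg}
\begin{gathered}
V=-\kappa\tau^2D,\qquad \Pi_3=-2\kappa\tau^2D,\qquad \Pi_1+\Pi_2=-4\kappa\tau^2D,\\
l\,\big[1+\eta_1(N+\lambda_3-2)+\eta_2(N-1)(\lambda_3-1)\big]=(1+\tau^2)D .
\end{gathered}
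\end{equation}
The last one is $\Pi_1-\Pi_2=2\kappa\tau(1+\tau^2)D$ divided by $2\kappa\tau$.

These equations are polynomial in $\tau^2$. At $\tau=0$ they are solved by $l=\lambda_3=N=D=1$. The first three linearize to $2\delta l+\delta\lambda_3=\delta\lambda_3-\delta N=\delta l-\delta N=0$, and the fourth fixes $\delta D$, so this root is simple. It continues to small $\tau$ for all $\eta_1,\eta_2$. Up to terms of order $\tau^4$,
\[
l=1+\tfrac13(2\eta_1-1)\tau^2,\qquad \lambda_3=1-\tfrac13(1+\eta_1)\tau^2,\qquad N=1+\tfrac13(5-\eta_1)\tau^2,
\]
and the fourth equation gives
\begin{equation}\label{soft}
\omega^2=\mu^2\Big\{1-\tfrac23\big[(\eta_1-2)^2+6\big]\tau^2+O(\tau^4)\Big\}.
\end{equation}
Thus the frequency of a weak wave decreases with its amplitude for every potential.

For the minimal model $\eta_1=\eta_2=0$, Eqs.~(\ref{alg}) are linear in $l,\lambda_3,N,D$. Their solution is
\begin{equation}\label{closed}
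\begin{gathered}
l=\lambda_3=\frac{3(1+\tau^2)}{3+4\tau^2},\qquad N=\frac{3(1+3\tau^2)}{3+4\tau^2},\\
\omega^2=\mu^2\,\frac{(1-\tau^2)^2(3+4\tau^2)}{3(1+3\tau^2)^2}.
\end{gathered}
\end{equation}
This is a relative equilibrium of the equations of Ref.~\cite{ms1}. In that work, rotating motion is integrated in three dimensions, while the four-dimensional solutions presented are diagonal. The metric $g$ is periodic and its spatial momenta are conserved, so it is geodesically complete.

\begin{result}
In massive gravity with a flat reference metric, Eq.~(\ref{circ}) gives an exact, complete, circularly polarized wave for every potential with $\mu^2>0$ and all small $\tau$. For the minimal potential it is given by Eq.~(\ref{closed}) for every $\tau\in(0,1)$. A boost of $f$ turns it into a travelling wave of any wave number $q$, with frequency $\sqrt{q^2+\omega(\tau)^2}$.
\end{result}

\section{Conclusions}

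We have shown that ghost free bigravity has exact waves with a massive dispersion relation, for every potential with a flat vacuum and $\mu^2>0$. They lie outside the Kerr-Schild class of Refs.~\cite{moh,abhmv,fl,fr}. The small plane waves were classified completely: they carry all five polarizations, they cannot be periodic, and their late time amplitude depends only on the graviton mass and the ratio of the Planck masses. Standing waves exist at every wavelength, and at every amplitude in the symmetric theory. A small positive cosmological constant allows waves that oscillate forever in a closed, nonsingular universe without matter.

We have not studied the stability of these solutions. The periodic ones presumably share the instability of the Einstein static universe. It also remains open how far the families extend in amplitude for general couplings.

\end{document}
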